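\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\TS}{T^+\partial S}
\newcommand{\maxsec}{\mathit{sec}_{\max}}
\newcommand{\mincurv}{\kappa_{\min}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\title{Travelling Times and the Trapping Set for Strictly Convex Obstacles in Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gurfinkel, Noakes and Stoyanov state that, under curvature bounds, a disjoint union of strictly convex obstacles in a Riemannian manifold of dimension $m\geq3$ is determined by its travelling times. Their argument has two parts: agreement between two obstacles propagates along paths of non-trapped rays, and the set of non-trapped rays is connected. We give a short proof of the first part, and show that the second is false, already for balls in $\reals^m$. We do not obtain the stated theorem in full. We prove it when the rays that can be deformed to free rays are dense. This includes the case of non-positive curvature and $m\geq 3$ in which one of the two obstacles has no tangent ray trapped in both directions.
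\end{abstract}

\begin{quote}
{\bf MSC Classification (2020):} 37D40, 37C83, 53C21.
\end{quote}

\noindent
A particle that follows geodesics and reflects elastically on strictly convex bodies defines a dispersing billiard, a kind of system going back to Sinai \cite{Sinai}. Suppose that the bodies lie in a known region, and that we record where each particle enters the region, where it leaves, and how long it stays. The inverse problem is to decide whether these data determine the bodies. Noakes and Stoyanov \cite{NS} gave an argument for uniqueness in $\reals^m$. Gansemer noticed that it fails for $m=2$, because trapped rays can separate the non-trapped ones (see \cite{NS2}, which treats the plane by another method). On Riemannian manifolds, Gurfinkel, Noakes and Stoyanov considered obstacles satisfying a condition on tangent rays in \cite{GNS1}, and then adapted the argument of \cite{NS} to general obstacles with $m\geq3$ in \cite{GNS}. This paper shortens the main step of \cite{NS,GNS}, and shows that the obstruction found by Gansemer occurs in every dimension.

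Let $S$ be a compact domain with smooth strictly convex boundary in a complete Riemannian manifold of dimension $m\geq2$. Strict convexity means that the principal curvatures are positive. Assume that any two points of $S$ are joined by exactly one minimal geodesic of $S$. An \emph{obstacle} is a finite disjoint union $K=K_1\cup\dots\cup K_d$ of compact connected domains in the interior of $S$ with smooth strictly convex boundaries. Write $N_K$ for its outward unit normal and $S_K=\overline{S\setminus K}$.

A \emph{ray} of $K$ is a unit speed billiard trajectory in $S_K$, reflected at $\partial K$ and stopped at $\partial S$. Each \emph{contact} with $\partial K$ is a transversal reflection or a tangency, and $\varphi\in[0,\pi/2]$ denotes the angle between the outgoing velocity and $N_K$. A ray without contacts is \emph{free}. Let $\TS$ be the set of unit vectors on $\partial S$ pointing strictly inwards, and let $\gamma_K(\sigma)$ be the ray with initial vector $\sigma$. Let $\sN\subseteq\TS$ consist of those $\sigma$ for which $\gamma_K(\sigma)$ returns to $\partial S$. Its complement is the \emph{trapping set}. The set $\sT_K$ of \emph{travelling times} consists of the triples (initial point, final point, length) of the rays $\gamma_K(\sigma)$ with $\sigma\in\sN$.

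Let $D$ be the diameter of $S$, let $\maxsec$ be its maximal sectional curvature, and let $\mincurv>0$ bound the principal curvatures of $\partial K$ from below. The curvature conditions of \cite{GNS} are as follows.\footnote{In \cite{GNS} the argument of the tangent is printed as $\maxsec D\xi$. This is not scale invariant, and the Riccati comparison for which the condition was introduced \cite[Section 1]{GNS1} produces the square root, so we read it that way. A further upper bound $\Theta_0$ imposed there is not needed here.}
\begin{enumerate}[(A)]
\item $\maxsec\leq0$.
\item $\maxsec>0$, $D\xi\sqrt{\maxsec}<\pi/2$ and
$\sqrt{\maxsec}\,\tan(D\xi\sqrt{\maxsec})<2\mincurv\cos\varphi_0$.
Here $\xi\in\mathbb Z^+$ and $\varphi_0<\pi/2$ are such that any $\xi$ consecutive transversal reflections on $\partial K$ include one with $\varphi\leq\varphi_0$.
\end{enumerate}
Theorem 1 of \cite{GNS} asserts that if $m\geq3$ and (A) or (B) holds, then $\sT_K=\sT_L$ implies $K=L$. \emph{Our results fall short of that assertion: we need an additional hypothesis on $K$.} Call $\gamma_K(\sigma)$ \emph{accessible} if $\sigma$ lies in a component of $\sN$ containing the initial vector of a free ray.

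\begin{theorem}\label{thm:main}
Let $m\geq2$, assume (A) or (B), and let $L$ be any obstacle with $\sT_L=\sT_K$.
\begin{enumerate}[(i)]
\item $K$ and $L$ coincide in a neighbourhood of every accessible ray.
\item If the contacts of accessible rays are dense in $\partial K$, then $K\subseteq L$.
\item If the velocities of accessible rays are dense in the unit tangent bundle of $S_K$, then $K=L$.
\end{enumerate}
\end{theorem}

Following \cite{DSW}, say that $K$ satisfies the \emph{no-grazing condition} if every ray tangent to $\partial K$ reaches $\partial S$ in at least one time direction. This holds, for example, if no geodesic meets three components of $K$.

\begin{theorem}\label{thm:nograzing}
Let $m\geq3$, assume (A), and let $K$ satisfy the no-grazing condition. Then $K=L$ for every obstacle $L$ with $\sT_L=\sT_K$.
\end{theorem}

Proposition 14 and Corollary 14.1 of \cite{GNS} claim that for $m\geq3$ the non-trapped rays, less countably many submanifolds of codimension $2$, form a path-connected set and reach every point of $\partial K$. Given these claims, Theorem \ref{thm:main}(ii), applied to $K$ and to $L$, would yield the full assertion. However, the first claim is false, as is its Euclidean version \cite[Proposition 2.4]{NS}.

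\begin{theorem}\label{thm:example}
For every $m\geq2$ there is a finite disjoint union $K$ of equal balls, inside a ball $S\subseteq\reals^m$, for which $\sN$ is disconnected.
\end{theorem}

This is not a counterexample to uniqueness. It does leave the general assertion without a proof that we know of, even in $\reals^3$.

The plan of continuing from free rays, and the observation that a ray cannot have exactly one irregular point (Lemma \ref{lem:one}), come from \cite{NS}. The simplification is Proposition \ref{prop:closed}. It replaces the admissible paths, the three perturbation lemmas, the study of doubly tangent rays and the induction in \cite{GNS}. Its device of touching a closed set with a ball is classical in maximum principles and unique continuation (see e.g.\ \cite{Bony}). No result of \cite{NS,GNS1,GNS} is assumed below.

\section{Preliminary Results}

Assume (A) or (B) throughout. We begin with some elementary facts, which apply to any obstacle.

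Every geodesic in $S$ is minimal. Otherwise it has a cut point at distance at most $D$, which must be a conjugate point because minimal geodesics are unique, and Rauch's theorem excludes this. In particular $\exp_x^{-1}y$ is smooth on $S\times S$. Each $K_i$ is geodesically convex: since no geodesic touches $\partial K_i$ from inside, the pairs of interior points whose segment lies in the interior form an open and closed set. Hence $\partial K_i$ is a sphere, consecutive contacts of a ray lie on different components, and the time between them is bounded below.

The reflection law is a closed condition, with tangency as a limiting case. So a limit of rays is a ray, and on bounded time intervals a ray depends continuously on its velocity at any one time. Rays meet $\partial S$ transversally, so $\sN$ is open and the exit time and exit velocity are continuous on it. We will often use the following consequence of continuity, again on a bounded time interval.
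\begin{itemize}
\item[$(*)$] A ray close to $\gamma$ has one transversal reflection near each transversal reflection of $\gamma$, at most one contact near each tangency of $\gamma$, and no other contacts.
\end{itemize}

Let $\gamma=\gamma_K(\sigma)$ with $\sigma\in\sN$, and let $t_*$ be a time without contact. A \emph{section} at $t_*$ is the manifold $X$ of unit vectors near $\dot\gamma(t_*)$ based on a small hypersurface transverse to $\gamma$ at $\gamma(t_*)$. It has dimension $2m-2$, and we regard its points as rays. The flow identifies $X$ with a neighbourhood of $\sigma$ in $\sN$. This identification is a homeomorphism, and is a diffeomorphism if $\gamma$ has no tangency.

Consider a time interval containing $t_*$ with no tangency in its interior. There the rays vary smoothly, and $T_\gamma X$ is the space of \emph{Jacobi fields} $J$, by which we mean the components normal to $\gamma$ of variations through rays. For $t$ in the interval put
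\[
V(t)=\{J\in T_\gamma X: J(t)=0\},
\]
using one-sided limits at the endpoints. This space has dimension $m-1$.

The first lemma is the familiar fact that divergent wave fronts remain divergent (\cite{Sinai}, \cite[Section 1]{GNS1}).

\begin{lemma}\label{lem:conj}
If $t_1\neq t_2$ lie in such an interval, then $V(t_1)\oplus V(t_2)=T_\gamma X$.
\end{lemma}
\begin{proof}
Let $t_1<t_2$ and $0\neq J\in V(t_1)$. It suffices to show that $\langle J,\dot J\rangle$ remains positive after $t_1$, since then $J(t_2)\neq0$.

At a reflection the velocities satisfy $v^+-v^-=2\cos\varphi\,N_K$. Let $Y\in T\partial K$ be the variation of the reflection point. The values $J^\pm$ are the projections of $Y$ orthogonal to $v^\pm$, so $|J^+|=|J^-|\leq|Y|$. Differentiating the reflection law and pairing with $Y$ gives
\begin{equation}\label{eq:jump}
\langle J^+,\dot J^+\rangle-\langle J^-,\dot J^-\rangle
=2\cos\varphi\,\langle\nabla_YN_K,Y\rangle\geq2\mincurv\cos\varphi\,|J|^2 .
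\end{equation}
Between reflections, $\frac{d}{dt}\langle J,\dot J\rangle\geq|\dot J|^2-\maxsec|J|^2$. This settles case (A).

In case (B) put $k=\langle J,\dot J\rangle/|J|^2$ and $\theta=\arctan(k/\sqrt{\maxsec})$. Between reflections $\dot k\geq-\maxsec-k^2$, so $\dot\theta\geq-\sqrt{\maxsec}$, and at reflections $\theta$ jumps upwards. Initially $\theta=\pi/2$. Suppose that $\theta$ first falls to $0$ at time $t$. Let $s$ be the last reflection time in $(t_1,t)$ with $\varphi\leq\varphi_0$, or $s=t_1$ if there is none. By \eqref{eq:jump} and (B), $\theta>D\xi\sqrt{\maxsec}$ just after $s$. There are fewer than $\xi$ reflections in $(s,t)$, so $t-s\leq D\xi$. Thus $\theta$ cannot reach $0$ at time $t$.
\end{proof}

\begin{lemma}\label{lem:wall}
Suppose that $\gamma$ has a tangency at time $t$ and none between $t$ and $t_*$. Near $\gamma$, the rays in $X$ with a tangency at a time close to $t$ form a smooth hypersurface $W$, and $V(t)\subseteq T_\gamma W$.
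\end{lemma}
\begin{proof}
Follow a ray from $X$ towards time $t$, and prolong its last geodesic segment past that time, ignoring the obstacle. By strict convexity, the signed distance to $\partial K$ along this geodesic has a non-degenerate minimum near time $t$. The minimum value $g$ is therefore a smooth function on $X$, and $W=\{g=0\}$. Its differential $dg(J)=\langle J(t),N_K\rangle$ is non-zero and vanishes on $V(t)$.
\end{proof}

It follows that rays without tangencies are dense in $\sN$. Indeed, in a given open set choose a ray with the fewest tangencies. If it had one, then by $(*)$ a nearby ray outside $W$ would have fewer.

Travelling times also determine the directions at both ends of a ray. Versions of this appear in \cite{NS0,GNS0}.

\begin{proposition}\label{prop:lens}
If $\sT_K=\sT_L$ and $\sigma\in\sN$, then $\gamma_L(\sigma)$ returns to $\partial S$ at the same time, at the same point and with the same velocity as $\gamma_K(\sigma)$.
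\end{proposition}
\begin{proof}
By continuity it is enough to treat a dense set of $\sigma$, so we work near a ray of $K$ without tangencies. By Lemma \ref{lem:conj}, the endpoints $(x,y)$ are smooth coordinates on the nearby rays, ranging over an open set $O\subseteq\partial S\times\partial S$. The length $\tau(x,y)$ satisfies the first variation formula
\begin{equation}\label{eq:first}
d\tau=\langle v_{\rm out},dy\rangle-\langle v_{\rm in},dx\rangle ,
\end{equation}
where $v_{\rm in}$ and $v_{\rm out}$ are the initial and final velocities.

Take a non-trapped ray of $L$ with $n$ transversal reflections. Let nearby initial vectors generate broken geodesics that reflect near these $n$ points and ignore $L$ elsewhere. This smooth family contains all nearby rays of $L$ with exactly $n$ transversal reflections. Applying the Lindel\"of property for each $n$, we cover the non-trapped rays of $L$ by countably many such families. Their endpoint maps $e_j$ and lengths $\tau_j$ also satisfy \eqref{eq:first}.

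Put $g_j=\tau_j-\tau\circ e_j$ on $e_j^{-1}(O)$. The critical values of $e_j$ have measure zero by Sard's theorem, and so does the image under $e_j$ of the hypersurface $\{g_j=0,\ dg_j\neq0\}$. Let $(x,y)\in O$ avoid all these null sets. Since $\sT_K=\sT_L$, some ray of $L$ has endpoints $(x,y)$ and length $\tau(x,y)$. At this ray, for some $j$, we have $g_j=0$, so $dg_j=0$, and $de_j$ is invertible. By \eqref{eq:first}, its end velocities have the same components along $\partial S$ as those of the ray of $K$. They are unit vectors pointing to the same side of $\partial S$, so they are equal.
\end{proof}

\section{Eliminating Irregular Points}

In this section $\sT_K=\sT_L$. Call a point of $S$ \emph{regular} if $K$ and $L$ coincide in a neighbourhood of it, and \emph{irregular} otherwise. The irregular points form a compact subset of the interior of $S$. Define
\[
G=\operatorname{int}\{\sigma\in\sN:\gamma_K(\sigma)=\gamma_L(\sigma)\}.
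\]
Interiors, closures and boundaries are taken in $\sN$. As $G$ is the interior of a closed set, $G=\operatorname{int}\overline G$.

\begin{lemma}\label{lem:one}
If $\sigma\in G$, then $\gamma_K(\sigma)$ contains no irregular point. If $\sigma\in\sN\setminus G$, then it passes through irregular points at two or more different times.
\end{lemma}
\begin{proof}
Let $\sigma\in G$ and let $p\notin\partial S$ lie on its ray. By continuity of the backward flow, every point of $S_K$ near $p$ lies on $\gamma_K(\sigma')$ for some $\sigma'$ near $\sigma$. This ray equals $\gamma_L(\sigma')$, so the point lies in $S_L$. The same holds with $K$ and $L$ exchanged, so $p$ is regular.

Now suppose that $\sigma\in\sN$ and that $\gamma_K(\sigma)(t)$ is regular for all $t\neq t_0$. Fix a small $\varepsilon>0$. For $\sigma'$ near $\sigma$, the ray $\gamma_K(\sigma')$ meets only regular points when $|t-t_0|\geq\varepsilon$. Hence it agrees with $\gamma_L(\sigma')$ for $t\leq t_0-\varepsilon$. By Proposition \ref{prop:lens} we may also trace both rays back from their common exit, so they agree for $t\geq t_0+\varepsilon$.

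On $|t-t_0|\leq2\varepsilon$ each of the two rays has at most one contact. So both follow the same geodesic $c_-$ and then the same geodesic $c_+$, each switching at a time when $c_-(t)=c_+(t)$. If these two times differ, then $c_-=c_+$ by uniqueness of short geodesics. In either case the rays coincide, and so $\sigma\in G$.
\end{proof}

The next proposition is the main step. At a boundary point of $G$, each irregular point supplies $m-1$ directions in which one can move without entering $G$. Two irregular points supply directions that span the tangent space, which is impossible where a ball in $G$ touches the boundary. A tangency can take the place of either irregular point.

\begin{proposition}\label{prop:closed}
$G$ is a union of components of $\sN$.
\end{proposition}
\begin{proof}
Suppose that $\partial G\neq\emptyset$, and choose a ray $\gamma$ in $\partial G$ with the fewest tangencies to $\partial K$. We will find two times $t_1\neq t_2$ with no tangency between them, a section $X$ at an intermediate time, and a smooth function $f$ near $\gamma$ in $X$ such that
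\begin{equation}\label{eq:touch}
f(\gamma)=0,\qquad df_\gamma\neq0,\qquad \{f>0\}\subseteq G .
\end{equation}

\emph{Case 1: $\gamma$ has no tangency.} In a chart of $\sN$, take a point of $G$ very close to $\gamma$ and the largest open ball about it contained in $G$. The boundary sphere contains a point of $\partial G$ close to $\gamma$, which also has no tangency. Rename this ray $\gamma$. By Lemma \ref{lem:one} it has two irregular times $t_1,t_2$. A defining function of the ball, transported to $X$, satisfies \eqref{eq:touch}.

\emph{Case 2: $\gamma$ has a tangency at a time $t_1$.} By Lemma \ref{lem:one} it has an irregular time $t'\neq t_1$. Let $t_2$ be the first tangency time met in going from $t_1$ to $t'$, or $t_2=t'$ if there is none. For each $t_k$ that is a tangency time, let $W_k\subseteq X$ be the hypersurface of Lemma \ref{lem:wall}. By $(*)$ and the choice of $\gamma$, every nearby ray in $\partial G$ keeps all the tangencies of $\gamma$. Thus $\partial G\subseteq W_k$ near $\gamma$, and each of the two local sides of $W_k$ is contained in $G$ or disjoint from it. At least one is contained in $G$, since $G$ is open and $\gamma\in\overline G$. They are not both contained in $G$, since $\gamma\notin\operatorname{int}\overline G$. So near $\gamma$ the set $G$ is exactly one open side of $W_k$. A defining function of $W_1$ with the appropriate sign satisfies \eqref{eq:touch}.

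In both cases, for $k=1,2$, every $J\in V(t_k)$ is the velocity at $s=0$ of a smooth curve $\gamma_s$ in $X\setminus G$, defined for $|s|$ small, with $\gamma_0=\gamma$. If $t_k$ is a tangency time, take a curve in $W_k$. Otherwise $\gamma(t_k)$ is irregular, and we take rays through this point, which lie outside $G$ by Lemma \ref{lem:one}.

Along such a curve $f\leq0=f(\gamma)$, so $df_\gamma(J)=0$. Hence $df_\gamma$ vanishes on $V(t_1)+V(t_2)$, which is all of $T_\gamma X$ by Lemma \ref{lem:conj}. This contradicts \eqref{eq:touch}.
\end{proof}

\section{The Trapping Set}

It remains to ask which rays are accessible. In \cite{NS,GNS} the trapped rays in a convex front are sorted according to their tangencies. Each class with at most one tangency is shown to have dimension zero by coding rays by the components they meet, and the classes are combined using the sum theorem of dimension theory. That theorem requires closed summands, as the rationals and the irrationals show, and these classes need not be closed.

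The no-grazing condition removes this difficulty. We use the same coding, together with the convexity of length that underlies \cite{BFK}.

\begin{proposition}\label{prop:cantor}
Assume (A) and the no-grazing condition, and let $x\in S\setminus K$. The set $Z_x$ of unit vectors at $x$ whose forward ray remains in $S$ for all time is compact and totally disconnected.
\end{proposition}
\begin{proof}
Leaving $S$ is an open condition, so $Z_x$ is compact. There are $T,c>0$ such that every contact after time $T$ of a ray from $Z_x$ has $\cos\varphi\geq c$. Otherwise a limit of later and later contacts would give a tangent ray trapped in both directions. Each ray from $Z_x$ has infinitely many contacts, on components $K_{i_1},K_{i_2},\dots$, and we call $(i_1,i_2,\dots)$ its \emph{itinerary}.

We first show that the itinerary determines the ray. Let two rays with the same itinerary have contacts $x_j$ and $x'_j$, and let $\varphi_j$ be the angles of the first. Let $c_j:[0,1]\to K_{i_j}$ be the geodesic from $x_j$ to $x_j'$, and let $c_0\equiv x$. The number $\beta_j=-\langle N_K(x_j),\dot c_j(0)\rangle$ depends continuously on $(x_j,x'_j)$, and by strict convexity it is positive unless $x_j=x'_j$. By (A) and the second variation formula,
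\[
F(s)=\sum_{j=1}^n d(c_{j-1}(s),c_j(s))
\]
is convex. The first variation formula and the reflection law for the two rays give
\[
-d(x_n,x_n')+2\sum_{j<n}\beta_j\cos\varphi_j\leq F'(0)\leq F'(1)\leq d(x_n,x'_n).
\]
In the last inequality we have dropped the reflection terms, which are non-positive because $\dot c_j(1)$ points out of $K_{i_j}$. Thus
\[
\sum_{j<n}\beta_j\cos\varphi_j\leq d(x_n,x_n')\leq D\qquad\text{for all }n.
\]
As $\cos\varphi_j\geq c$ for large $j$, we get $\beta_j\to0$, and so $d(x_j,x'_j)\to0$ by compactness. The same inequality now shows that every term of the sum is zero. Hence $x_j=x_j'$ for large $j$, and tracing backwards shows that the rays coincide.

Let $C$ be a component of $Z_x$, and choose $v\in C$ with the fewest tangencies. None occur after time $T$, so by $(*)$ the rays of $C$ near $v$ keep all the tangencies of $v$ and have no others. The same reasoning applies at each of these rays. Therefore every term of the itinerary is locally constant on a compact neighbourhood of $v$ in $C$. The itinerary embeds this neighbourhood in $\{1,\dots,d\}^{\mathbb N}$. So $v$ has arbitrarily small neighbourhoods that are open and closed in $C$, and $C=\{v\}$.
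\end{proof}

Without the no-grazing condition the trapping set can separate. We surround the unit sphere with small balls whose centres lie slightly outside it. They push any ray that touches the sphere into its interior.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $S=\{|x|\leq2\}$ and $\Sigma=\{|x|=1\}$. Take a small $a>0$ and put $\ell=\sqrt a/4$.

We first find a finite set $P\subseteq\Sigma$, with spherical distances at least $5a$ between its points, such that every great circle arc of length $\ell$ passes within $a/4$ of $P$. Take a Poisson process of intensity $a^{1-m}$ on $\Sigma$, and let $P$ consist of its points that have no other point within $5a$. For $y\in\Sigma$, consider the event that the cap of radius $6a$ about $y$ contains exactly one point of the process, and that this point is within $a/8$ of $y$. The point then belongs to $P$, and the event has probability at least some $q>0$ independent of $a$. For points $y$ spaced $13a$ apart along an arc these events are independent. So a given arc of length $\ell$ stays further than $a/8$ from $P$ with probability at most $(1-q)^{\lfloor\ell/(13a)\rfloor}$. Every such arc is uniformly within $a/8$ of one of $O(a^{-2m})$ fixed arcs. Since $a^{-2m}(1-q)^{\lfloor\ell/(13a)\rfloor}\to0$ as $a\to0$, a suitable $P$ exists.

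Let $K$ be the union of the disjoint balls of radius $a$ with centres $(1+a/2)p$, $p\in P$. Their radial projections to $\Sigma$ are caps of radius less than $a$, while the concentric open caps of radius $5a/2$ are disjoint. So the projections cover less than half of $\Sigma$, and some diameter of $S$ misses $K$. The continuous function
\[
r:\sN\to\reals,\qquad r(\sigma)=\min_t|\gamma_K(\sigma)(t)|,
\]
therefore takes the value $0$. It also takes values close to $2$. We show that it omits the value $1$.

Suppose that a ray $x(t)$ satisfies $|x(t)|\geq|x(0)|=1$, and put $h=(|x|^2-1)/2\geq0$. Between reflections $\ddot h=1$. At a point of $\partial K$ with $h\leq a/16$, the identity $|x-aN_K|=1+a/2$ gives
\[
\langle x,N_K\rangle=\frac{2h-a+3a^2/4}{2a}\leq-\frac13 .
\]
If the velocity jumps by $\lambda_jN_K$ at such a point, at time $t_j$, then $\dot h=\langle x,\dot x\rangle$ drops by at least $\lambda_j/3$. Since $h$ has a minimum at $t=0$, there is no jump there and $\dot h(0)=0$. For as long as $h\leq a/16$ we obtain
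\[
0\leq h(t)\leq\frac{t^2}{2}-\frac13\sum_{0<t_j<t}\lambda_j(t-t_j).
\]
As $\ell^2/2=a/32$, this holds throughout $[0,\ell]$. Consequently
\[
|x(t)-x(0)-t\dot x(0)|\leq\sum_{0<t_j<t}\lambda_j(t-t_j)\leq\frac{3t^2}{2}.
\]
The great circle $c(t)=x(0)\cos t+\dot x(0)\sin t$ is within $t^2/2$ of $x(0)+t\dot x(0)$, so $|x(t)-c(t)|\leq2\ell^2=a/8$ on $[0,\ell]$. For some $t\in[0,\ell]$ and $p\in P$ we have $|c(t)-p|\leq a/4$. Then
\[
|x(t)-(1+a/2)p|\leq\frac a8+\frac a4+\frac a2<a,
\]
which puts $x(t)$ in the interior of $K$, a contradiction.

So $\sN$ is the disjoint union of the non-empty open sets $\{r<1\}$ and $\{r>1\}$. Both remain non-empty when countably many submanifolds of codimension $2$ are removed.
\end{proof}

\section{Proof of Theorems 1 and 2}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A free ray of $K$ is the unique shortest path between its endpoints, so it equals the ray of $L$ with the same endpoints and length. Free rays form an open set, so they lie in $G$. By Proposition \ref{prop:closed} every accessible ray lies in $G$, and Lemma \ref{lem:one} gives (i).

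Under the hypothesis of (ii) it follows that $\partial K\subseteq\partial L$. Each sphere $\partial K_i$ then lies in a single component of $L$. That component is convex, so it contains every chord of $K_i$, and hence $K_i$ itself.

The hypothesis of (iii) implies that of (ii), as one sees by approximating vectors aimed normally at $\partial K$. It also implies that the accessible rays are dense in $S_K$. They are rays of $L$, so $S_K\subseteq S_L$, that is, $L\subseteq K$.
\end{proof}

For Theorem \ref{thm:nograzing} we use two facts from dimension theory \cite[Chapters II and IV]{HW}. A compact totally disconnected metric space has dimension at most $0$. A subset of dimension at most $n-2$ in a connected $n$-manifold has dense and connected complement.

\begin{proof}[Proof of Theorem \ref{thm:nograzing}]
For $x\in\partial S$, the inward unit vectors at $x$ form an open hemisphere of dimension $m-1\geq2$. By Proposition \ref{prop:cantor}, the complement of $Z_x$ in this hemisphere is connected. It contains the directions almost tangent to $\partial S$, which generate free rays. So every non-trapped ray is accessible.

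For $x$ in the interior of $S_K$, the set $Z_x\cup(-Z_x)$ is nowhere dense in the unit sphere at $x$, and every other unit vector at $x$ is a velocity of a non-trapped ray. Theorem \ref{thm:main}(iii) now gives $K=L$.
\end{proof}

\end{document}
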